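\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Measurable automorphisms of the many-one degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\rs}{\upharpoonright}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lit}{Lit}

\begin{document}
\maketitle

\begin{abstract}
We show that the identity and complementation are the only Borel automorphisms of the many-one degrees, and that in Solovay's model there are no other automorphisms at all. Under the axiom of choice, by contrast, there are $2^{2^{\aleph_0}}$ of them. More generally, we classify the measurable embeddings of a cone of many-one degrees onto a convex set, over arbitrary finite alphabets. It follows that two further consequences of the Ershov--Palyutin theorem, the homogeneity of the many-one degrees and their independence of the alphabet, have no measurable witnesses. We end by asking whether Baire category can take the place of measure.
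\end{abstract}

\section{Introduction to the automorphism problem}

The automorphism problem for a degree structure asks how much of a degree is determined by its position in the order. For the Turing degrees, Slaman and Woodin \cite{sw} proved that every automorphism is induced by an arithmetic function on reals, and a recent preprint \cite{openai} shows that the identity is the only one. The many-one degrees lie at the other extreme. Ershov \cite{ershov} and Palyutin \cite{palyutin} characterized them up to isomorphism by an extension property, and transfinite back-and-forth arguments then produce a very large number of automorphisms. These arguments use a well-ordering of the reals. They leave open whether any nontrivial automorphism other than complementation can be \emph{defined}, and this is the problem we solve.

By an \textbf{alphabet} we mean a finite set with at least two elements. Given an alphabet $Q$, a sequence $Y\in Q^\NN$ and a function $r:\NN\to\NN\sqcup Q$, we define $Y\circ r$ using the convention that $Y(q)=q$ for $q\in Q$. We say that $X$ is \textbf{many-one reducible} to $Y$, and write $X\le_m Y$, if $X=Y\circ r$ for some computable $r$. The degrees form an upper semilattice $\D(Q)$, whose join $\vee$ is induced by the interleaving $\oplus$ and whose least element $0$ consists of the computable sequences. This is Ershov's semilattice of numberings of $Q$. For a two-letter alphabet we get the usual many-one degrees $\D_m$, with $\emptyset$ and $\NN$ placed in the computable degree.

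A \textbf{cone} is a set of the form $\{x: x\ge a\}$. A set of degrees is \textbf{convex} if it contains every degree lying between two of its members, as cones and ideals do. The following consequences of the Ershov--Palyutin characterization serve here only as background; see also \cite[Section VI.4]{odifreddi}.

\begin{thm}[$\mathsf{ZFC}$]\label{ep}
The structure $\D_m$ has $2^{2^{\aleph_0}}$ automorphisms. It is isomorphic to each of its cones, to some of its proper ideals, and to $\D(Q)$ for every alphabet $Q$.
\end{thm}

We shall use a weak notion of definability.

\begin{defi}
Let $\pi$ be a map from a cone $\mathcal C\subseteq\D(Q)$ to $\D(R)$. We call $\pi$ \textbf{Borel} if there is a Borel $F:Q^\NN\to R^\NN$ such that
\[
\deg F(X)=\pi(\deg X)
\]
whenever $\deg X\in\mathcal C$. We call $\pi$ \textbf{measurable} if, for every Borel probability measure $\nu$ on $\{X:\deg X\in\mathcal C\}$, some Borel $F$ satisfies this equation for $\nu$-almost every $X$.
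\end{defi}

The closest earlier work we know of is by Kjos-Hanssen \cite{kh26}, who studies automorphisms of the truth-table degrees by means of Baire category. He points out in \cite[Remark 6.7]{kh26} that his argument does not apply to many-one reducibility: it uses a sum of two reals, whose bits depend on unboundedly many bits of the summands. We turn this limitation of many-one reductions to our advantage. Since each symbol of a sequence below $X\oplus Y$ is read from just one of $X$ and $Y$, a map that preserves joins is forced to act on random sequences one coordinate at a time.

From now on we work in $\mathsf{ZF+DC}$.

\section{Rigidity, from a lower bound}

An injection $\iota:Q\to R$ induces an order-embedding $\deg X\mapsto\deg(\iota\circ X)$ of $\D(Q)$ into $\D(R)$, which we also call $\iota$. Complementation is the case where $\iota$ swaps the letters of a two-letter alphabet. Our main result is the following.

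\begin{thm}\label{main}
Let $\pi$ be a measurable order-embedding of the cone above $a$ in $\D(Q)$ onto a convex subset of $\D(R)$. Then there is an injection $\iota:Q\to R$ such that
\[
\pi(x)=\iota(x)\vee\pi(a)\qquad\text{for all }x\ge a.
\]
In particular, every measurable automorphism of $\D_m$ is the identity or complementation.
\end{thm}

The conclusion holds at every degree, with no exceptional null set. Moreover, no uniformity is assumed: the reductions between the values of a function inducing $\pi$ may depend on its arguments in any way.

We obtain Theorem \ref{main} from a one-sided statement.

\begin{defi}
A map $\phi:\D(Q)\to\D(R)$ is \textbf{admissible} if it is measurable, preserves binary joins, has countable fibres, and maps each interval $[0,x]$ onto $[\phi(0),\phi(x)]$.
\end{defi}

\begin{thm}\label{lower}
If $\phi:\D(Q)\to\D(R)$ is admissible, then there is an injection $\iota:Q\to R$ such that $\iota(x)\le\phi(x)$ for all $x$.
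\end{thm}

We prove this in the next section. Here we deduce Theorem \ref{main} by applying it twice, with the help of a standard fact.

\begin{fact}\label{basic}
Every degree has countably many predecessors. Every nonzero degree below $\deg Y$ has the form $\deg(Y\circ h)$ for a computable injection $h:\NN\to\NN$. If $z\le x\vee y$, then $z=x'\vee y'$ for some $x'\le x$ and $y'\le y$.
\end{fact}

\begin{proof}
The first assertion is clear. Let $r$ be computable and let $W$ be the set of natural numbers in its range. If $W$ is finite, then $Y\circ r$ is computable. Otherwise $Y\circ r\equiv_m Y\circ h$, where $h$ enumerates $W$ without repetitions. For the last assertion, take $Y$ to be a join and split $W$ into its even and odd parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $b=\pi(a)$ and choose $A\in a$ and $B\in b$. The degree $\pi(x)\vee\pi(y)$ lies between $\pi(x)$ and $\pi(x\vee y)$, so it is in the range of $\pi$, and hence it equals $\pi(x\vee y)$. By this and Fact \ref{basic}, the map $\phi(x)=\pi(x\vee a)$ is admissible. Let $\iota$ be given by Theorem \ref{lower}. Since $b\le\iota(x)\vee b\le\pi(x\vee a)$, we can define
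\[
\psi(x)=\pi^{-1}\bigl(\iota(x)\vee b\bigr),\qquad\text{and we have}\qquad a\le\psi(x)\le x\vee a .
\]

We check that $\psi:\D(Q)\to\D(Q)$ is admissible. It preserves joins because $\pi$ and $\iota$ do. Its fibres are countable because $\iota(x)\le\pi(\psi(x))$. If $a\le y\le\psi(x)$, then $b\le\pi(y)\le\iota(x)\vee b$, so Fact \ref{basic} gives $x'\le x$ with $\pi(y)=\iota(x')\vee b$, that is, $y=\psi(x')$.

For measurability, fix a measure $\nu$. For each computable $r$, choose a Borel $F_r$ such that $F_r(X)$ has degree $\phi(\deg((X\oplus A)\circ r))$ for $\nu$-almost every $X$. As $\psi(x)\le x\vee a$, for almost every $X$ there is an $r$ with $F_r(X)\equiv_m(\iota\circ X)\oplus B$. Take the first such $r$ in a fixed list. Then $((X\oplus A)\circ r)\oplus A$ has degree $\psi(\deg X)$, and it is a Borel function of $X$.

Theorem \ref{lower} now gives a permutation $\kappa$ of $Q$ such that $\kappa(x)\le\psi(x)\le x\vee a$ for all $x$. Thus $\kappa\circ X\le_m X\oplus A$ for every $X$. This forces $\kappa$ to be the identity, by the elementary Lemma \ref{match} below, applied with $K=Q$. Hence $\psi(x)=x\vee a$, which is the desired formula.

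If $\pi$ is an automorphism of $\D_m$, then $a=b=0$, and there are two choices for $\iota$.
\end{proof}

\section{The proof}

To prove Theorem \ref{lower}, we combine a given sequence $A$ with a random one. We first show that the image of this combination under $\phi$ has a very simple, though non-effective, description. We then locate the symbols of $A$ in it effectively.

\subsection{Patterns}

Let $K$ be an alphabet, which we identify with a cyclic group, and let $\mu$ be the uniform product measure on $\Omega=K^\NN$. Sets of positive measure are taken to be Borel. We write $=^*$ and $\subseteq^*$ for equality and inclusion up to a finite set.

\begin{defi}
A \textbf{literal} over an alphabet $R$ is a map $\Omega\to R$ of the form $G\mapsto f(G(k))$, where $f:K\to R$ is not constant. We denote it by $(k,f)$ and call $k$ its \textbf{coordinate}. A \textbf{pattern} is a sequence $t=(t_n)_{n\in\NN}$ of literals and constant maps. We write $t(G)$ for $(t_n(G))_{n\in\NN}$, and $\Lit t$ for the set of literals occurring in $t$.
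\end{defi}

Patterns need not be computable. For instance, every element of $R^\NN$ is a pattern without literals. For $q\in R$ we let $t_q$ be the constant $q$, so that $t\circ r$ is a pattern for every $r:\NN\to\NN\sqcup R$. For an injection $h:\NN\to\NN$, the pattern $t^h$ is defined by $t^h(G)=t(G\circ h)$. It is obtained from $t$ by replacing each literal $(k,f)$ with $(h(k),f)$.

A \textbf{matching} of $s$ into $t$ is a computable $r:\NN\to\NN\sqcup R$ for which there is a \textbf{threshold} $k_0$ such that $s_n=t_{r(n)}$ whenever at least one of these two terms is a literal with coordinate $\ge k_0$. If there is a matching, then $\Lit s\subseteq^*\Lit t$.

\begin{lem}\label{match}
If $s(G)\le_m t(G)$ on a set of positive measure, then there is a matching $r$ of $s$ into $t$ such that $s(G)=t(G)\circ r$ on a set of positive measure.
\end{lem}

\begin{proof}
A single computable $r$ works on some set $E$ of positive measure. Take a cylinder $[\sigma]$ in which $E$ has relative measure greater than $1-|K|^{-2}$. Together, $s_n$ and $t_{r(n)}$ involve at most two coordinates. If they differed anywhere on $[\sigma]$, they would differ on a subset of relative measure at least $|K|^{-2}$. So they agree on $[\sigma]$, and $|\sigma|$ is a threshold.
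\end{proof}

A \textbf{family} is a map $\Sigma:\Omega\to\D(R)$ such that, for each finitely supported $U\in\Omega$, we have $\Sigma(G+U)=\Sigma(G)$ almost everywhere. Families are compared and joined pointwise almost everywhere, and we put $\Sigma^h(G)=\Sigma(G\circ h)$. A pattern $s$ \textbf{represents} $\Sigma$ if $\deg s(G)=\Sigma(G)$ on a set of positive measure. In that case $s^h$ represents $\Sigma^h$, because $G\mapsto G\circ h$ preserves $\mu$.

\begin{lem}\label{compare}
Let $s$ and $t$ represent the families $\Sigma$ and $\Theta$. If $\Sigma\le\Theta$, then there is a matching of $s$ into $t$. In any case, $\Sigma\vee\Theta$ is represented by a pattern $u$ with $\Lit u=^*\Lit s\cup\Lit t$.
\end{lem}

\begin{proof}
By the zero-one law there is a finitely supported $U$ such that both $\deg s(G)=\Sigma(G)$ and $\deg t(G+U)=\Theta(G)$ hold on one set of positive measure. The pattern $t'(G)=t(G+U)$ differs from $t$ only at literals whose coordinate is in the support of $U$. Apply Lemma \ref{match} to $s$ and $t'$ for the first assertion, and take $u=s\oplus t'$ for the second.
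\end{proof}

In particular, two patterns representing the same family have the same literals, up to a finite set.

\subsection{Additive maps}

Call a Borel map $\Phi:\Omega\to R^\NN$ \textbf{additive} if, whenever $h_1,\dots,h_l$ are computable injections whose ranges partition $\NN$, we have
\[
\Phi(G)\equiv_m\Phi(G\circ h_1)\oplus\dots\oplus\Phi(G\circ h_l)\quad\text{for almost every }G.
\]
We shall prove that an additive map agrees with a pattern on a set of positive measure. The difficulty is that the reductions depend on $G$. To deal with it we adapt a device of Steifer \cite[Section 3]{steifer}: the reductions are predicted from a finite initial segment, and a variance estimate keeps the errors from accumulating along a branching process.

Put $d=512$, and let $h_c(k)=dk+c$ for $c<d$. For $G,Z\in\Omega$, let $Z[c,G]$ be the sequence $H$ that agrees with $Z$ off the range of $h_c$ and satisfies $H\circ h_c=G$. For a Borel set $C\subseteq\Omega$, let $p_C(G)$ be the probability that $Z[c,G]\in C$ when $c$ and $Z$ are chosen uniformly and independently. Put
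\[
C^+=\{G: p_C(G)\ge 1/8\}.
\]

\begin{fact}\label{contract}
If $\mu(C)\le1/16$, then $\mu(C^+)\le\mu(C)/2$.
\end{fact}

\begin{proof}
Let $v_c(G)=\mu\{Z:Z[c,G]\in C\}-\mu(C)$. In $L^2(\mu)$, the function $H\mapsto v_c(H\circ h_c)$ is the projection of $1_C$ onto the space of mean-zero functions of $H\circ h_c$. These $d$ spaces are orthogonal by independence, so $\sum_c\|v_c\|^2\le\mu(C)$. Since $p_C-\mu(C)$ is the average of the $v_c$, its squared norm is at most $\mu(C)/d$. It is at least $1/16$ on $C^+$, so $\mu(C^+)\le256\,\mu(C)/d$.
\end{proof}

\begin{lem}\label{four}
Let $\Phi$ be additive. There are $N\in\NN$ and a set $E$ of positive measure with the following property. If $G_1,\dots,G_4\in E$ agree outside a nonempty finite set $S\subseteq[N,\infty)$, then for each $n$ there is $k\in S$ such that
\[
G_i(k)=G_j(k)\implies\Phi(G_i)(n)=\Phi(G_j)(n)\qquad(1\le i,j\le4).
\]
\end{lem}

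\begin{proof}
For almost every $H$ there is a tuple $(r_c)_{c<d}$ of computable functions such that $\Phi(H\circ h_c)=\Phi(H)\circ r_c$ for all $c$. Let $e(H)$ be the first such tuple in a fixed list. As $e$ is Borel and takes countably many values, there are $N\ge1$ and a Borel set $C_0$ of measure at most $1/32$ outside which $e(H)$ is defined and depends only on $H\rs N$. Put
\[
C_{j+1}=C_0\cup C_j^+,\qquad C=\bigcup_jC_j .
\]
The sets $C_j$ increase, and by Fact \ref{contract} they have measure at most $1/16$. Hence $\mu(C)\le1/16$, and
\begin{equation}\label{stay}
G\notin C\implies p_C(G)\le1/8 .
\end{equation}

Now fix $S$, and take $M$ with $\max S<d^M$. For $k\in S$ and $L$ a multiple of $M$, the intervals
\[
I_{k,L}=[kd^L,(k+1)d^L)\subseteq[d^L,d^{L+M})
\]
are pairwise disjoint. So there is a partition $(J_k)_{k\in S}$ of $\NN$ into infinite computable sets with $I_{k,L}\subseteq J_k$ for all these $L$. Let $p_k$ be the increasing enumeration of $J_k$. For almost every $H$, let $e'(H)$ be the first reduction of $\Phi(H)$ to $\bigoplus_{k\in S}\Phi(H\circ p_k)$.

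Choose $N'$ and a Borel set $C'_0$ of measure at most $1/16$ outside which $e'(H)$ is defined and depends only on $H\rs N'$. Put $C'_{j+1}=(C'_j)^+$. By Fact \ref{contract} and the Borel--Cantelli lemma, the points lying in infinitely many $C'_j$ form a null set. We obtain $E$ from $\Omega\setminus C$ by removing this null set for each of the countably many $S$.

Let $G_1,\dots,G_4\in E$ agree outside $S$. Choose a multiple $L$ of $M$ such that $d^L\ge N'$ and no $G_i$ is in $C'_L$. Starting from $H_{i,0}=G_i$, we define
\[
H_{i,j+1}=Z_j[c_j,H_{i,j}]\qquad(j<L),
\]
with $Z_j$ and $c_j$ independent of $i$, in such a way that $H_{i,j}\notin C\cup C'_{L-j}$ for all $i$ and all $j\le L$. To see that this is possible, note that at each step there are eight events to avoid. Four have probability at most $1/8$ by \eqref{stay}. The other four have probability less than $1/8$, since $H_{i,j}\notin(C'_{L-j-1})^+$.

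For each $j$, the four points $H_{i,j}$ agree below $N$, because $h_c(k)\ge k$. They lie outside $C_0$, so they have the same value of $e$. Composing the corresponding reductions, we get a single $r$ such that
\[
\Phi(G_i)=\Phi(H_{i,L})\circ r\qquad(1\le i\le4).
\]
The points $H_{i,L}$ agree everywhere except possibly at one place in each $I_{k,L}$, where they take the values $G_i(k)$. In particular they agree below $N'$, so they also have the same value of $e'$. Therefore, for each $n$, either $\Phi(G_i)(n)$ is a constant supplied by these reductions, or it is read at a fixed position of $\Phi(H_{i,L}\circ p_k)$ for a fixed $k\in S$. Since $H_{i,L}\circ p_k$ depends on $i$ only through $G_i(k)$, the lemma follows.
\end{proof}

The second half of the next proof is a form of the linearity test of Blum, Luby and Rubinfeld \cite{blr}.

\begin{lem}\label{local}
Every additive map agrees with a pattern on a set of positive measure.
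\end{lem}

\begin{proof}
Take $N$ and $E$ from Lemma \ref{four}. Restrict to a cylinder of length at least $N$ in which $E$ has high density, and renumber the remaining coordinates. We may then assume that $\mu(E)>1-|K|^{-2}$ and that the conclusion of Lemma \ref{four} holds with $N=0$. Nothing else about $\Phi$ will be used.

Regard $R$ as a subset of a finite vector space $V$ over the two-element field. We use the zero-one law in the following form: if a Borel function on a Borel set takes equal values at any two points of that set that differ in finitely many coordinates, then it is almost everywhere constant on that set.

Write $G[k/a]$ for $G$ with its $k$-th entry replaced by $a$. Consider the function
\[
G\mapsto\Phi(G[k/a])+\Phi(G[k/b])
\]
on the set of $G$ for which both arguments lie in $E$. If $G$ and $G'$ are in this set and differ finitely, then Lemma \ref{four} shows that the values of $\Phi$ at $G[k/a]$, $G[k/b]$, $G'[k/a]$ and $G'[k/b]$ sum to zero. So the function is almost everywhere equal to some $\delta_k(a,b)\in V^\NN$. After removing from $E$ a null set closed under finite changes, we may assume that this holds without exception.

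For any two coordinates $k\ne l$, there is a $G$ all of whose $|K|^2$ modifications at $k$ and $l$ lie in $E$. It follows that $\delta_k(a,b)=\delta_k(a,0)+\delta_k(b,0)$. It also follows, by Lemma \ref{four}, that $\delta_k(a,0)$ and $\delta_l(b,0)$ have disjoint supports. Thus
\[
\Lambda(G)=\sum_k\delta_k(G(k),0)
\]
defines a pattern over $V$. The map $\Psi=\Phi+\Lambda$ takes the same value at any two points of $E$ that differ in just one coordinate.

We claim that $\Psi$ is constant on a set of positive measure. Choose $G_0,G_1\in\Omega$ independently at random, and for $\xi\in2^\NN$ put $G_\xi(k)=G_{\xi(k)}(k)$. Since $\mu(E)>3/4$, Markov's inequality shows that, with positive probability, the set $E'=\{\xi:G_\xi\in E\}$ has fair-coin measure greater than $3/4$. Fix such a pair $G_0,G_1$, and put $v(\xi)=\Psi(G_\xi)$.

Let $\alpha,\beta\in2^\NN$ be finitely supported, and add sequences modulo $2$. Whenever its four arguments lie in $E'$, we have the identity
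\[
v(\xi)+v(\xi+\alpha)+v(\xi+\beta)+v(\xi+\alpha+\beta)=0 .
\]
Indeed, on these four points each entry of $\Phi(G_\xi)$ and each entry of $\Lambda(G_\xi)$ is a function of one bit of $\xi$, and that bit takes each value an even number of times. Hence $v(\xi)+v(\xi+\alpha)$ is almost everywhere equal to a constant $\gamma(\alpha)$ on $E'\cap(E'+\alpha)$.

Any three translates of $E'$ meet in a set of positive measure, so $\gamma(\alpha+\beta)=\gamma(\alpha)+\gamma(\beta)$. Since $\gamma$ vanishes on sequences with a single nonzero bit, it vanishes identically. By the zero-one law, $v$ is almost everywhere constant on $E'$. Writing $\bar\xi$ for the complement of $\xi$, we conclude that $v(\xi)=v(\bar\xi)$ with probability greater than $1/2$.

When $G_0$, $G_1$ and $\xi$ are all random, $G_\xi$ and $G_{\bar\xi}$ are independent and have law $\mu$. So two independent values of $\Psi$ coincide with positive probability. Hence the law of $\Psi$ has an atom $Y\in V^\NN$, as claimed.

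Thus $\Phi$ agrees with the pattern $\Lambda+Y$ on a set of positive measure. Composing its terms with a retraction of $V$ onto $R$ gives a pattern over $R$.
\end{proof}

\subsection{Recovering the sequence}

It remains to extract computable information from patterns. We do so by composing finitely many fixed matchings along computably chosen words. This is the method by which Bard \cite[Section 3]{bard} makes uniformity functions computable; see also \cite{kh18} for the iteration of a single reduction.

\begin{proof}[Proof of Theorem \ref{lower}]
Put $b=\phi(0)$ and choose $B\in b$. Let $K=Q\sqcup\{*\}$. For $q\in Q$, let $f_q:K\to Q$ be the identity on $Q$ and send $*$ to $q$. For $X\in Q^\NN$, define two patterns by
\[
D_X(G)(k)=f_{X(k)}(G(k)),\qquad P_X(G)(\pair{i,k})=f_{X(i)}(G(k)),
\]
where $\pair{\cdot,\cdot}:\NN^2\to\NN$ is a computable bijection. Put
\[
\Delta_X(G)=\phi(\deg D_X(G)),\qquad\Pi_X(G)=\phi(\deg P_X(G)).
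\]
We write $\Delta_q$ when $X$ is constantly $q$, and we let $\sigma(k)=k+1$.

Clearly $\Delta_X$ is a family. For every computable injection $h$ we have $D_X(G)\circ h=D_{X\circ h}(G\circ h)$, and so
\begin{equation}\label{restrict}
\Delta_{X\circ h}^h(G)=\phi\bigl(\deg(D_X(G)\circ h)\bigr)\le\Delta_X(G).
\end{equation}
The $k$-th row $i\mapsto P_X(G)(\pair{i,k})$ equals $X$ if $G(k)=*$, and is constant otherwise. Almost every $G$ takes the value $*$ infinitely often. Hence $\Pi_X$ is a family, and $\Pi_X^\sigma=\Pi_X$.

Since $\phi$ is measurable, there is a Borel $\Phi$ with $\deg\Phi(G)=\Pi_X(G)$ almost everywhere. Since $\phi$ preserves joins, $\Phi$ is additive. By Lemma \ref{local}, some pattern $t$ represents $\Pi_X$. If $e:\NN\to\NN$ is computable, then $D_{X\circ e}(G)\le_mP_X(G)$, so $\Delta_{X\circ e}\le\Pi_X$. As there are only countably many reductions, measurability gives that
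\begin{equation}\label{rep}
\Delta_{X\circ e}\text{ is represented by }t\circ\eta\text{ for some computable }\eta .
\end{equation}
In particular, every $\Delta_X$ is represented by a pattern.

\medskip\noindent\emph{Step 1. Let $u$ be a pattern such that $\Lit u$ is infinite and $\deg u(G)\le\Delta_X(G)$ on a set of positive measure. Then $B\oplus u$ represents $\Delta_{X\circ h}^h$ for some computable injection $h$.}

For each $G$ in that set, admissibility gives $z\le\deg D_X(G)$ with $\phi(z)=b\vee\deg u(G)$. By Fact \ref{basic}, either $z=0$ or $z=\deg(D_X(G)\circ h)$ for a computable injection $h$. One of these countably many alternatives holds on a set of positive measure. It cannot be $z=0$, since then $B\oplus u$ and $B$ would represent the same family, contrary to Lemma \ref{compare}. Now apply \eqref{restrict}.

\medskip\noindent\emph{Step 2. For each $q\in Q$ there is an injection $\iota_q:Q\to R$ such that, writing $g_q=\iota_q\circ f_q$, every pattern $s$ representing $\Delta_q$ satisfies $\Lit s=^*\NN\times\{g_q\}$.}

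Let $s$ represent $\Delta_q$. The set $\Lit s$ is infinite. Otherwise $s$ would take finitely many values, and, as $\phi$ has countable fibres, $f_q\circ G$ would lie in a fixed countable set with positive probability.

By \eqref{restrict} and Lemma \ref{compare}, there is a matching $r$ of $s^\sigma$ into $s$. If $s_n=(k,g)$ with $k$ beyond the threshold, then $s_{r^j(n)}=(k+j,g)$ for all $j$. So $\Lit s=^*\NN\times\mathcal F$ for some nonempty set $\mathcal F$ of functions. Moreover, $g\circ G\le_m s(G)$ for all $g\in\mathcal F$ and all $G$.

Fix $g\in\mathcal F$, and apply Step 1 to the pattern $G\mapsto g\circ G$. We get an $h$ with $\NN\times\{g\}=^*h(\NN)\times\mathcal F$. Thus $\mathcal F=\{g\}$ and $h(\NN)$ is cofinite. The latter implies that $\Delta_q^h=\Delta_q$, so
\[
\phi(\deg(f_q\circ G))=b\vee\deg(g\circ G)
\]
on a set of positive measure. On this set, each of $f_q\circ G$ and $g\circ G$ leaves only countably many possibilities for the other. If $g$ were nonconstant on a fibre of $f_q$, the conditional law of $g\circ G$ given $f_q\circ G$ would almost surely have no atoms, which is a contradiction. The same holds with $f_q$ and $g$ exchanged. So they have the same fibres, and $g=\iota_q\circ f_q$ with $\iota_q$ injective.

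\medskip\noindent\emph{Step 3. If $s$ represents $\Delta_X$, then $\Lit s=^*\{(k,g_{X(k)}):k\in\NN\}$.}

For each sequence $Y$ considered in this step, fix a pattern representing $\Delta_Y$, and let $L_Y(k)$ be the set of $g$ such that $(k,g)$ occurs in it. Let $h$ be a computable injection with computable coinfinite range, and let $h'$ enumerate the complement of that range in increasing order. Then $\Delta_Y=\Delta_{Y\circ h}^h\vee\Delta_{Y\circ h'}^{h'}$, so Lemma \ref{compare} gives
\begin{equation}\label{natural}
L_{Y\circ h}(k)=L_Y(h(k))\quad\text{for all but finitely many }k .
\end{equation}

Define $X^*(\pair{i,j})=X(i)$, and call $\{\pair{i,j}:j\in\NN\}$ the $i$-th \textbf{column}. We apply \eqref{natural} to $Y=X^*$ in three ways. The map $\pair{i,j}\mapsto\pair{i,j+1}$ shows that $L_{X^*}$ is constant on each column, with finitely many columns excepted. For each fixed $i$, the map $j\mapsto\pair{i,j}$ and Step 2 show that $L_{X^*}(\pair{i,j})=\{g_{X(i)}\}$ for all large $j$. Together, these imply that the last equation holds for all but finitely many pairs $(i,j)$. The map $k\mapsto\pair{k,0}$ now gives the assertion.

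\medskip\noindent\emph{Step 4. Fix $A\in Q^\NN$, and let $t$ represent $\Pi_A$. There is a computable function $m$ such that $t_{m(i)}=(\pair{i,0},g_{A(i)})$ for all large $i$.}

By \eqref{rep}, some $s=t\circ\eta$ with $\eta$ computable represents $\Delta_{A^*}$. For $c\in\{0,1\}$, put $\tau_c(\pair{i,j})=\pair{i,2j+c}$. Since $A^*\circ\tau_c=A^*$, we get from \eqref{restrict} and Lemma \ref{compare} a matching $r_c$ of $s^{\tau_c}$ into $s$. Extend $r_c$ to be the identity on $R$.

Choose $i_0$ so large that the columns $i\ge i_0$ lie beyond both thresholds and contain none of the finitely many exceptional coordinates of Step 3 for $s$. Call $n\in\NN\sqcup R$ \textbf{live} if $s_n$ is a literal whose coordinate lies in one of these columns. By the definition of a matching, $r_c(n)$ is live if and only if $n$ is live. In that case $r_c$ moves the coordinate by $\tau_c$.

Consider the pattern $u$ given by
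\[
u_n=s_{r_0^n(r_1(n))},
\]
and let $W$ be the set of coordinates of its literals. Every positive integer has a unique expression as $2^n(2j+1)$. So, for $i\ge i_0$,
\begin{equation}\label{decode}
\pair{i,2^n(2j+1)}\in W\iff s_n\text{ is a literal with coordinate }\pair{i,j}.
\end{equation}
In particular, $W$ is infinite. The map $n\mapsto r_0^n(r_1(n))$ is computable, so $u(G)\le_ms(G)$ for all $G$. By Steps 1 and 3, $W=^*h(\NN)$ for some computable injection $h$. Hence $W$ is computably enumerable.

Given $i\ge i_0$, enumerate $W$ until an element of the form $\pair{i,2^n}$ appears. By \eqref{decode} and the choice of $i_0$, one does appear, and then $s_n=(\pair{i,0},g_{A(i)})$. Put $m(i)=\eta(n)$.

\medskip\noindent\emph{Step 5. For $c\in K$, define $w_c:Q\to R$ by $w_c(q)=g_q(c)$. Then $\deg(w_c\circ A)\le\phi(\deg A)$ for all $A\in Q^\NN$.}

Keep the notation of Step 4, and let $E$ be a set of positive measure on which $\deg t(G)=\Pi_A(G)$. Since $\Pi_A=\Pi_A^\sigma$, there is a matching $r$ of $t$ into $t^\sigma$. Beyond its threshold, $t_n=(k,g)$ implies $t_{r(n)}=(k-1,g)$.

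Choose $k_1$ beyond the threshold such that $E_c=\{G\in E:G(k_1)=c\}$ has positive measure. Every large $k_1$ will do, as one sees by approximating $E$ with a clopen set. For large $i$, put
\[
m'(i)=r^{\pair{i,0}-k_1}(m(i)).
\]
Then $t_{m'(i)}=(k_1,g_{A(i)})$. For $G\in E_c$ we therefore have $t(G)(m'(i))=w_c(A(i))$ for all large $i$. So the degree $y=b\vee\deg(w_c\circ A)$ is below $\Pi_A(G)$ for every $G\in E_c$.

By admissibility, for each such $G$ some member of $\phi^{-1}(y)$ lies below $\deg P_A(G)$. This fibre is countable. Hence there is a single $Z\in Q^\NN$ such that $\phi(\deg Z)=y$ and $Z\le_mP_A(G)$ on a set of positive measure. Apply Lemma \ref{match}, regarding $Z$ as a pattern without literals. Every term in the $k$-th row of $P_A$ is a literal with coordinate $k$, so for some $G$ we obtain a reduction of $Z$ to $P_A(G)$ that uses only finitely many rows. Each row is $A$ or a constant. Thus $Z\le_mA$, and $y\le\phi(\deg A)$.

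\medskip\noindent\emph{Step 6. Some $w_c$ is injective.}

The functions $g_q$ are distinct, since $g_q$ identifies $*$ with $q$ and with no other letter. So some $w_c$ is not constant. Fix $q\in Q$. Step 5, applied to $A=f_q\circ G$, gives
\[
\deg(w_c\circ f_q\circ G)\le\Delta_q(G)\qquad\text{for all }G.
\]
Since $f_q$ is onto, $w_c\circ f_q$ is not constant. By Lemma \ref{match} and Step 2, it equals $g_q=\iota_q\circ f_q$. Hence $w_c=\iota_q$ is injective, and by Step 5 we may take $\iota=w_c$.
\end{proof}

\section{Applications}

\subsection{Cones, ideals and alphabets}

When the alphabets have the same size, or the range is a cone, the constant in Theorem \ref{main} can be removed.

\begin{coroll}\label{cones}
In the setting of Theorem \ref{main}, suppose that $|Q|=|R|$ or that the range of $\pi$ is a cone. Then $\iota$ is a bijection, and $\pi(x)=\iota(x)$ for all $x\ge a$.
\end{coroll}

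\begin{proof}
Put $b=\pi(a)$ and choose $B\in b$. Suppose that the range is a cone and that some $c\in R$ is not in $\iota(Q)$. Every $Z\in R^\NN$ is then reducible to $(\iota\circ X)\oplus B$ for some $X$, and this makes $\{n:Z(n)=c\}$ computable from $B$. As $Z$ is arbitrary, this is absurd. So $\iota$ is a bijection under either hypothesis.

Taking $x=a$ in Theorem \ref{main} gives $\iota(a)\le b$. Taking $x=a\vee\iota^{-1}(b)$ then gives $\pi(x)=b$, so $x=a$. Hence $b=\iota(a)$.
\end{proof}

\begin{coroll}\label{none}
The following hold.
\begin{enumerate}[\upshape(a)]
\item The cones above $a$ and $b$ in $\D_m$ are measurably isomorphic if and only if $b$ is $a$ or its complement.
\item There is no measurable isomorphism of $\D_m$ onto a proper cone or a proper ideal of $\D_m$.
\item The measurable isomorphisms from $\D(Q)$ onto $\D(R)$ are exactly those induced by bijections from $Q$ to $R$.
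\end{enumerate}
\end{coroll}

\begin{rem}
Marks \cite{marks} proved that many-one equivalence over three letters is a universal countable Borel equivalence relation. Over two letters this is an open problem; see \cite{daymarks}. A Borel version of Ershov's isomorphism between the two degree structures would have solved it. Part (c) shows that there is no such version, but it does not decide universality.
\end{rem}

\subsection{The role of the axiom of choice}

Starting from an inaccessible cardinal, Solovay \cite[Theorem 1]{solovay} constructed a model of $\mathsf{ZF+DC}$ with the following property: for every family $(A_x)_{x\in\mathbb R}$ of nonempty sets of reals, there is a Borel function $F$ such that $F(x)\in A_x$ for Lebesgue almost every $x$.

\begin{thm}
In Solovay's model, $\D_m$ has exactly two automorphisms. It is not isomorphic to any of its proper cones or proper ideals, nor to $\D(Q)$ when $|Q|>2$.
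\end{thm}

\begin{proof}
Solovay's selection property extends to every Borel probability measure on a standard Borel space. The atoms are handled by countable choice, and the atomless part, if nonzero, is Borel isomorphic to a multiple of Lebesgue measure on $[0,1]$. Applied to the sets $\pi(\deg X)$, this shows that every map $\pi$ from a cone of $\D(Q)$ to $\D(R)$ is measurable. Now use Corollary \ref{none}. The identity and complementation are different automorphisms, because the halting set is not many-one reducible to its complement.
\end{proof}

So, if an inaccessible cardinal is consistent with $\mathsf{ZFC}$, none of the four assertions of Theorem \ref{ep} is provable in $\mathsf{ZF+DC}$.

\section{Category instead of measure?}

The proof of Lemma \ref{four} depends on Fact \ref{contract}, which allows four points to be moved arbitrarily far while sharing the same reductions. This is a spectral gap estimate, and we know of no substitute for it in terms of Baire category. Our argument therefore leaves the following open.

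\begin{question}
Let $\pi$ be an automorphism of $\D_m$. Suppose that, for every Borel $g:2^\NN\to2^\NN$, there is a Borel $F$ such that $\deg F(X)=\pi(\deg g(X))$ for comeager many $X$. Must $\pi$ be the identity or complementation?
\end{question}

\begin{thebibliography}{BLR93}

\bibitem[Bar19]{bard}
V.~Bard, \emph{Uniform Martin's conjecture, locally}, arXiv:1907.10766, 2019.

\bibitem[BLR93]{blr}
M.~Blum, M.~Luby and R.~Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993), 549--595.

\bibitem[DM20]{daymarks}
A.~R.~Day and A.~S.~Marks, \emph{On a question of Slaman and Steel}, arXiv:2004.00174, 2020.

\bibitem[Ers75]{ershov}
Yu.~L.~Ershov, \emph{The upper semilattice of numerations of a finite set}, Algebra and Logic 14 (1975).

\bibitem[KH18]{kh18}
B.~Kjos-Hanssen, \emph{Permutations of the integers induce only the trivial automorphism of the Turing degrees}, Bull. Symb. Log. 24 (2018).

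\bibitem[KH26]{kh26}
B.~Kjos-Hanssen, \emph{Baire measurable functions and automorphisms of the truth-table degrees}, arXiv:2610.16059, 2026.

\bibitem[Mar16]{marks}
A.~S.~Marks, \emph{Uniformity, universality, and computability theory}, arXiv:1606.01976, 2016.

\bibitem[Odi89]{odifreddi}
P.~Odifreddi, \emph{Classical Recursion Theory}, North-Holland, 1989.

\bibitem[Ope26]{openai}
OpenAI, \emph{Rigidity of the Turing degrees}, preprint, github.com/openai/math, 2026.

\bibitem[Pal75]{palyutin}
E.~A.~Palyutin, \emph{Supplement to Yu.~L.~Ershov's article ``The upper semilattice of numerations of a finite set''}, Algebra and Logic 14 (1975).

\bibitem[SW05]{sw}
T.~A.~Slaman and W.~H.~Woodin, \emph{Definability in degree structures}, manuscript, 2005.

\bibitem[Sol70]{solovay}
R.~M.~Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) 92 (1970), 1--56.

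\bibitem[Ste26]{steifer}
T.~Steifer, \emph{On the nonuniversality of Turing equivalence}, arXiv:2612.13960, 2026.

\end{thebibliography}
\end{document}
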